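\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Schreier spectrum of the Hanoi Towers groups on any number of pegs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grigorchuk and \v Suni\'c computed the Schreier spectrum of the Hanoi Towers group on three pegs and found that its KNS spectral measure is discrete. We prove discreteness for every number $k\ge3$ of pegs. The atoms are the eigenvalues of an explicit sequence of integer matrices, and their closure is the Schreier spectrum. The orbital graph of every boundary point in which at least $k-1$ letters recur has an orthonormal basis of finitely supported eigenfunctions. The quadratic recursion for three pegs survives as an inequality, and the spectral gap at level $n$ is $\rho_k^{-n+o(n)}$, where $\rho_k-k/(k-2)$ is positive and of order $k^{-2}$.
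\end{abstract}

\maketitle

\section{Introduction}

Spectra of Schreier graphs of self-similar groups are usually computed by a renormalization that closes up in finitely many parameters. The Hanoi Towers group on three pegs is a standard example. This note treats the Hanoi Towers groups $H^{(k)}$ for all $k\ge3$. No such renormalization is known when $k\ge4$.

The group $H^{(k)}$, introduced in~\cite{GS06}, acts on the words over a $k$-letter alphabet. Its Schreier graph $\Gamma_n$ on words of length $n$ is the graph of the game with $k$ pegs and $n$ disks, with loops added to make it regular of degree $d=k(k-1)/2$. Every infinite word $\xi$ has an orbital Schreier graph $\Gamma_\xi$. By the spectrum of a graph we mean that of its adjacency operator. Let $m_n(\lambda)$ be the multiplicity of $\lambda$ in the spectrum of $\Gamma_n$. The KNS spectral measure $\nu$, or density of states, is the weak limit of the measures $\nu_n=k^{-n}\sum_\lambda m_n(\lambda)\delta_\lambda$.

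For $k=3$, Grigorchuk and \v Suni\'c~\cite[Theorem~1.1]{GS08} expressed all these spectra through backward orbits of $f(x)=x^2-x-3$. They showed that $\nu$ is discrete, that its atoms form the set $\bigcup_{i\ge0}f^{-i}\{0,-2\}$, and that the closure of this set is the spectrum of $\Gamma_{000\dots}$. Dang, Grigorchuk and Lyubich~\cite{DGL} explained this by holomorphic dynamics and found the rate at which $\nu_n$ converges. The eigenfunctions of closely related infinite graphs were described by Teplyaev~\cite{Tep} and Quint~\cite{Qui}.

These works depend on finite ramification. The graph $\Gamma_{n+1}$ consists of $k$ copies of $\Gamma_n$, any two of which are joined by $(k-2)^n$ edges, and this number is bounded only for $k=3$. For $k\ge4$ the spectral problem is left open in~\cite{GS08}. The strongest result in this direction known to us is due to Eppstein, Frishberg and Maxwell~\cite{EFM}: the edge expansion of $\Gamma_n$ has order $((k-2)/k)^n$. By Cheeger's inequalities, the spectral gap then lies between constant multiples of $((k-2)/k)^{2n}$ and $((k-2)/k)^n$.

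To state our results, let $B_n$ be the restriction of the adjacency operator of $\Gamma_n$ to the functions that change sign whenever two pegs are exchanged. It is a symmetric integer matrix, written out in~\eqref{e:B}. Its rows are indexed by the partitions of the $n$ disks into $k-1$ or $k$ nonempty piles. Let $\Sigma$ be the set of all eigenvalues of the matrices $B_n$, $n\ge k-1$. Throughout, constants depend only on $k$.

\begin{theorem}\label{t:main}
Let $k\ge3$ and $\theta=(k^{k-1}-1)^{1/(k-1)}$, so that $\theta<k$.
\begin{enumerate}
\item[(a)] The KNS spectral measure $\nu$ is discrete, and its set of atoms is $\Sigma$. The total variation distance between $\nu_n$ and $\nu$ is $O((\theta/k)^n)$.
\item[(b)] The graph $\Gamma_n$ has $O(\theta^n)$ distinct eigenvalues. For every real $\lambda$,
\[ \bigl|m_n(\lambda)-k^n\nu(\{\lambda\})\bigr|\le \frac d2\,(k-2)^n . \]
\item[(c)] For every $\xi$, the spectrum of $\Gamma_\xi$ is $\overline\Sigma$, and each point of $\Sigma$ is an eigenvalue of infinite multiplicity. The least and greatest points of $\overline\Sigma$ are $1-k$ and $d$.
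\item[(d)] If at least $k-1$ letters occur infinitely often in $\xi$, then $\ell^2(\Gamma_\xi)$ has an orthonormal basis of finitely supported eigenfunctions, with eigenvalues in $\Sigma$.
\end{enumerate}
\end{theorem}

The multiplicity bound in (b) is attained for $k=3$ and $\lambda=0$. The condition in (d) holds outside a set of Bernoulli measure zero.

Our second result shows what remains of the polynomial $f$. Write the eigenvalues of $\Gamma_n$, with multiplicity, as $d-t_{n,j}$, where
\[ 0=t_{n,1}<t_{n,2}\le\dots\le t_{n,k^n}\le d+k-1 . \]
The spectral gap is $\gamma_n=t_{n,2}$. Put
\[ q=k-2,\qquad p=\frac qk,\qquad R(t)=\frac{t\,(kq+2-qt)}{q^2-(q-1)t}. \]
For $0\le s\le d+k-1$, the equation $R(t)=s$ has a unique solution in $[0,k)$, which we denote by $R^{-1}(s)$. When $k=3$ we have $R(t)=t(5-t)=3-f(3-t)$.

\begin{theorem}\label{t:top}
Let $k\ge3$.
\begin{enumerate}
\item[(a)] For $n\ge1$ and $1\le j\le k^n$,
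\[ R^{-1}(t_{n,j})\le t_{n+1,j}\le p\,t_{n,j}. \]
\item[(b)] The limit $\rho_k=\lim_n\gamma_n^{-1/n}$ exists, and
\[ \frac{k}{k-2}\Bigl(1+\frac1{7k^2}\Bigr)\le\rho_k\le\frac{k}{k-2}\Bigl(1+\frac2{k(k-2)}\Bigr). \]
\item[(c)] There is $c>0$ such that $ck^{-n}\le\nu\bigl((d-\gamma_n,d]\bigr)\le k^{-n}$ for all $n\ge1$. Consequently,
\[ \lim_{\epsilon\to0^+}\frac{\log\nu\bigl((d-\epsilon,d]\bigr)}{\log\epsilon}=\frac{\log k}{\log\rho_k}. \]
\end{enumerate}
\end{theorem}

For $k=3$, by~\cite{GS08}, the left inequality in (a) and the right inequality in (b) are equalities. For every $k$, part (b) shows that both of Cheeger's bounds are off by an exponential factor. For four pegs, for instance, they give $2\le\rho_4\le4$, whereas we obtain $2.017<\rho_4\le2.5$.

Several of the ideas have precedents. Barlow and Kigami~\cite{BK} used symmetry to produce localized eigenfunctions on finitely ramified fractals, and Sabot~\cite{Sab} proved completeness of such eigenfunctions on unbounded nested fractals. Completeness is also known for typical Schreier graphs of spinal groups on trees of degree at least three~\cite{GNP} and of the Basilica group~\cite{BGJRT}. Our proof of Theorem~\ref{t:main} takes the symmetry idea from this line of work, but needs neither finite ramification nor a recursion for the eigenvalues. The existence of $\rho_k$ is proved in the manner of the multiplicative inequalities of Barlow--Bass~\cite{BB} and Kusuoka--Zhou~\cite{KZ}. Lemma~\ref{l:squares} is a count of the kind used by Knabe~\cite{Kna} for spin chains.

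We do not obtain a closed formula for the spectrum when $k\ge4$. The questions that remain open are listed in Section~\ref{s:comments}.

\section{The Schreier graphs and their block structure}

Let $X=\{0,1,\dots,k-1\}$. The word $x_1\dots x_n$ encodes the configuration in which the $i$th smallest disk is on peg $x_i$. A \emph{pair} is a two-element subset $e$ of $X$. The involution $a_e$ replaces the leftmost letter of a word that belongs to $e$ by the other letter of $e$, and fixes the words with no such letter. It represents the move between the two pegs in $e$. These $d$ involutions generate $H^{(k)}$.

We work with real functions and identify $a_e$ with its permutation operator. The adjacency operator $\sum_e a_e$ is denoted by $\Delta_n$ on $\ell^2(X^n)$, and by $\Delta_\xi$ on $\ell^2$ of the orbit of an infinite word $\xi$. Since the graphs $\Gamma_n$ are connected, this orbit consists of all words that differ from $\xi$ in finitely many positions.

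The \emph{face} $F_e^m=(X\setminus e)^m$ is the set of configurations in which both pegs in $e$ are empty. It has $q^m=p^mk^m$ elements. A word is \emph{full} if it lies in no face, that is, if it contains at least $k-1$ distinct letters.

Let $P_e$ be multiplication by the indicator function of $F_e^m$. We have $a_e(wu)=w\,a_e(u)$ for $w\in F_e^m$, and $a_e(wu)=a_e(w)u$ for the other $w\in X^m$. Hence, if $Y$ is a level $X^n$ or an orbit of infinite words, the adjacency operator on $\ell^2(X^mY)=\ell^2(X^m)\otimes\ell^2(Y)$ is
\begin{equation}\label{e:block}
 \Delta=\Delta_m\otimes1+\sum_eP_e\otimes(a_e-1).
\end{equation}
Every level $X^{m+n}$ and every orbit can be written in the form $X^mY$.

The moves can also be grouped by the disk that is moved. Let $1\le r\le k-1$ and suppose that $w$ has at least $r$ distinct letters. The \emph{$r$th new letter} of $w$ is at the first position where the prefix of $w$ reaches $r$ distinct letters. It may be replaced by any letter that does not occur to its left. The $k-r+1$ words so obtained, including $w$, form a complete subgraph $C_r(w)$. For fixed $r$, two such subgraphs are equal or disjoint, and every edge that is not a loop lies in exactly one $C_r(w)$ for exactly one $r$. The adjacency operator of a disjoint union of complete graphs is at least $-1$, and loops contribute a nonnegative operator. Therefore
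\begin{equation}\label{e:lower}
 \Delta_n\ge1-k .
\end{equation}
There are no loops at a full word $w$, so for such $w$
\begin{equation}\label{e:cliques}
 \bigl((\Delta_n+k-1)\phi\bigr)(w)=\sum_{r=1}^{k-1}\ \sum_{v\in C_r(w)}\phi(v).
\end{equation}

The group $\Sym(X)$ acts on words letter by letter. Since $\sigma a_e\sigma^{-1}=a_{\sigma(e)}$, this action commutes with $\Delta_n$. It is free on the full words, whereas the transposition of the letters of $e$ fixes $F_e^n$ pointwise. Let $\Lambda_n$ be the space of \emph{alternating} functions on $X^n$, those with $\phi(\sigma w)=\sgn(\sigma)\phi(w)$. It is invariant under $\Delta_n$, and its elements vanish on all faces.

An alternating function may be prescribed freely on a set of representatives of the orbits of full words. We take the full words whose letters first appear in the order $0,1,2,\dots$. In these coordinates $\Delta_n$ acts on $\Lambda_n$ by the matrix
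\begin{equation}\label{e:B}
 B_n(u,v)=\sum_{(e,\sigma):\ a_e(u)=\sigma(v)}\sgn(\sigma).
\end{equation}

\section{Schreier spectrum of $H^{(k)}$}

If $\phi\in\ell^2(X^m)$ vanishes on all faces, then~\eqref{e:block} gives
\begin{equation}\label{e:shield}
 \Delta(\phi\otimes\psi)=(\Delta_m\phi)\otimes\psi\qquad\text{for all }\psi\in\ell^2(Y).
\end{equation}
Thus an alternating eigenfunction can be copied into any block $X^mu$ of a larger graph, where it remains an eigenfunction. The copies at level $n$ span the space
\[ N_n=\sum_{m=1}^n\Lambda_m\otimes\ell^2(X^{n-m}),\qquad N_0=0 . \]
This space has a basis of eigenfunctions with eigenvalues in $\Sigma$, and its elements vanish on all faces. Moreover, $N_n\otimes\ell^2(X^m)\subseteq N_{n+m}$.

We show that $N_n$ fills almost all of $\ell^2(X^n)$. For $w\in X^n$, let $\varepsilon(w)$ be the square of the distance from $\delta_w$ to $N_n$.

\begin{proposition}\label{p:contract}
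For all words $w$ and $u$ we have $\varepsilon(wu)\le\varepsilon(w)$. If $u$ is full, then
\[ \varepsilon(wu)\le\Bigl(1-\frac1{k!}\Bigr)\varepsilon(w). \]
\end{proposition}

\begin{proof}
Write $\delta_w=\phi+\psi$, with $\phi\in N_{|w|}$ and $\|\psi\|^2=\varepsilon(w)$, and put $\chi=\psi\otimes\delta_u$. Then $\delta_{wu}-\chi=\phi\otimes\delta_u$ lies in $N_{|wu|}$. This proves the first claim.

The orthogonal projection onto $\Lambda_{|wu|}$ is $\Pi=\frac1{k!}\sum_\sigma\sgn(\sigma)\sigma$. If $u$ is full and $\sigma\ne1$, then $\sigma u\ne u$, so $\sigma\chi$ and $\chi$ have disjoint supports. Hence
\[ \|\Pi\chi\|^2=\langle\Pi\chi,\chi\rangle=\frac{\|\chi\|^2}{k!}. \]
Since $\Pi\chi$ also lies in $N_{|wu|}$, we obtain $\varepsilon(wu)\le\|\chi-\Pi\chi\|^2=(1-1/k!)\varepsilon(w)$.
\end{proof}

\begin{corollary}\label{c:codim}
We have $\codim N_n\le k^n(1-k^{1-k})^{\lfloor n/(k-1)\rfloor}=O(\theta^n)$.
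\end{corollary}

\begin{proof}
The codimension is the trace of the projection onto $N_n^\perp$, which equals $\sum_{w\in X^n}\varepsilon(w)$. Exactly $k!$ words of length $k-1$ are full. By Proposition~\ref{p:contract}, $\sum_{u\in X^{k-1}}\varepsilon(wu)\le(k^{k-1}-1)\varepsilon(w)$. Iterate this inequality, and use $\varepsilon(wu)\le\varepsilon(w)$ for the remaining letters.
\end{proof}

The next lemma is a case of a result of Bartholdi and Grigorchuk~\cite{BG}. We include the short proof.

\begin{lemma}\label{l:union}
For every $\xi$, the spectrum of $\Delta_\xi$ is the closure of the union of the spectra of the $\Delta_n$.
\end{lemma}

\begin{proof}
Let $\eta$ be a vertex of $\Gamma_\xi$. For large $m$, the prefix of $\eta$ of length $m$ lies in $F_e^m$ only if $a_e(\eta)=\eta$. By~\eqref{e:block}, the uniformly bounded operators $\Delta_m\otimes1$ therefore converge strongly to $\Delta_\xi$. So the spectrum of $\Delta_\xi$ lies in the stated closure.

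Conversely, let $\Delta_n\phi=\lambda\phi$ with $\phi\ne0$. The function $\phi_m=\phi\otimes\one$ on $X^{n+m}$ is an eigenfunction with the same eigenvalue, and $\|P_e\phi_m\|^2\le p^m\|\phi_m\|^2$. Copy $\phi_m$ into one block of $\Gamma_\xi$. By~\eqref{e:block}, the resulting function $\psi$ satisfies $\|(\Delta_\xi-\lambda)\psi\|\le2d\,p^{m/2}\|\psi\|$. Let $m\to\infty$.
\end{proof}

The first two matrices $B_n$ give explicit points of $\Sigma$.

\begin{proposition}\label{p:explicit}
The set $\Sigma$ contains $1-k$ and the $k-1$ roots of the equation
\begin{equation}\label{e:roots}
 \frac1x+\frac1{x+1}+\dots+\frac1{x+k-2}=1 .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $w$ has exactly $k-1$ distinct letters and that its $r$th new letter occurs only once. Then $C_r(w)$ contains exactly two full words, and they differ by a transposition of $X$. So every alternating function sums to zero over $C_r(w)$. For a full word of length $k-1$ this applies to every $r$, and~\eqref{e:cliques} shows that $B_{k-1}=[1-k]$.

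At level $k$, the orbits of full words are represented by $z=01\dots(k-1)$ and the words $z_{ij}$, $1\le i<j\le k$, obtained from $z$ by replacing its $i$th letter by its $j$th letter. We have
\[ C_i(z_{ij})=C_i(z)=\{z\}\cup\{z_{il}:l>i\}, \]
and the first paragraph applies to $C_r(z_{ij})$ for $r\ne i$.

Let $\lambda$ be a root of~\eqref{e:roots}. All the roots are real and greater than $2-k$, so $\mu=\lambda+k-1$ is nonzero. Put $s_i=1/(\lambda+i-1)$, and define an alternating function by $\phi(z)=1$ and $\phi(z_{ij})=s_i$. Its sum over $C_i(z)$ is $1+(k-i)s_i=\mu s_i$. By~\eqref{e:cliques}, the function $(\Delta_k+k-1)\phi$ equals $\mu s_i$ at $z_{ij}$ and $\mu\sum_is_i=\mu$ at $z$. Hence $\Delta_k\phi=\lambda\phi$.
\end{proof}

For $k=3$ these points are $-2$ and $f^{-1}(-2)$. For $k=4$ they are $-3$ and the roots of $x^3-4x-2$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
(a) Let $\nu_n'$ be $k^{-n}$ times the counting measure of the eigenvalues of $\Delta_n$ on $N_n$. It is concentrated on $\Sigma$, is at most $\nu_n$, and has total mass $1-k^{-n}\codim N_n$. By~\eqref{e:shield}, $\Delta_{n+1}$ acts as $\Delta_n\otimes1$ on the subspace $N_n\otimes\ell^2(X)$ of $N_{n+1}$. Hence $\nu_n'\le\nu_{n+1}'$.

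By Corollary~\ref{c:codim}, the measures $\nu_n'$ increase to a probability measure $\nu'$ concentrated on the countable set $\Sigma$. Both $\nu_n$ and $\nu'$ dominate $\nu_n'$. So for every Borel set $A$,
\[ |\nu_n(A)-\nu'(A)|\le k^{-n}\codim N_n=O((\theta/k)^n). \]
In particular $\nu=\nu'$. Every eigenvalue of $B_n$ has mass at least $k^{-n}$, so every point of $\Sigma$ is an atom.

(b) The eigenvalues of $\Delta_{n+1}$ on the invariant subspace $N_n\otimes\ell^2(X)$ are eigenvalues of $\Delta_n$. Thus at most $k\codim N_n=O(\theta^n)$ new eigenvalues appear at level $n+1$. Summing over the levels gives the first claim.

Since $a_e$ is an involution, $a_e-1$ has rank at most $k^l/2$ on $\ell^2(X^l)$. By~\eqref{e:block}, the operator $\Delta_{n+l}-\Delta_n\otimes1$ has rank at most $dq^nk^l/2$. Therefore
\[ |m_{n+l}(\lambda)-k^lm_n(\lambda)|\le dq^nk^l/2 . \]
Divide by $k^l$, let $l\to\infty$, and use (a).

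(d) Let $\eta$ be any vertex of $\Gamma_\xi$. At least $k-1$ letters occur infinitely often in $\eta$, so $\eta$ is a concatenation of infinitely many full words. By Proposition~\ref{p:contract}, $\varepsilon(\eta_1\dots\eta_n)\to0$. This number is the squared distance from $\delta_\eta$ to $N_n\otimes\delta_{\eta_{n+1}\eta_{n+2}\dots}$. By~\eqref{e:shield}, the latter space is spanned by finitely supported eigenfunctions of $\Delta_\xi$ with eigenvalues in $\Sigma$. Such eigenfunctions therefore span a dense subspace. The Gram--Schmidt process, applied separately for each eigenvalue, preserves finiteness of supports and gives the basis.

(c) For every $\xi$, equation~\eqref{e:shield} shows that the points of $\Sigma$ are eigenvalues of infinite multiplicity. If $\xi$ is as in (d), the spectrum is consequently $\overline\Sigma$. By Lemma~\ref{l:union}, the spectrum does not depend on $\xi$. The same lemma shows that its greatest point is $d$. Together with~\eqref{e:lower} and Proposition~\ref{p:explicit}, it shows that the least point is $1-k$.
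\end{proof}

\section{The top of the spectrum}

In this section $X^n$ carries the uniform probability measure. Norms, inner products and the mean $\E$ refer to this measure. Put
\[ D_e=1-a_e,\qquad L_n=\sum_eD_e=d-\Delta_n,\qquad \cE(\phi)=\langle\phi,L_n\phi\rangle . \]
Then $D_e\ge0$ and $D_e^2=2D_e$. The energy $\cE(\phi)$ is $k^{-n}$ times the sum of the squared increments of $\phi$ along the edges. Equation~\eqref{e:block} becomes
\begin{equation}\label{e:Lblock}
 L_{m+n}=L_m\otimes1+\sum_eP_e\otimes D_e ,
\end{equation}
and all terms on the right are nonnegative.

We record three consequences. First, $\cE(\phi\otimes\one)=\cE(\phi)$. Second, $\cE(\one\otimes g)=p^m\cE(g)$, so the min-max principle gives
\begin{equation}\label{e:lift}
 t_{m+n,j}\le p^mt_{n,j}.
\end{equation}
In particular $\gamma_n\le p^{n-1}\gamma_1=kp^{n-1}$. Third, if $E_m$ denotes averaging over the first $m$ letters, then
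\begin{equation}\label{e:poincare}
 \|\phi-E_m\phi\|^2\le\cE(\phi)/\gamma_m .
\end{equation}

For a letter $x$, let $L^x=\sum_{e\not\ni x}D_e$. We drop the level from the notation when it is clear.

\begin{lemma}\label{l:squares}
We have $\sum_xL^x=qL$ and
\[ \sum_x(L^x-pL)^2\le2L+\frac{k-4}{k}L^2 . \]
\end{lemma}

\begin{proof}
Each pair avoids $q$ letters, which gives the first claim. The product $D_eD_{e'}$ occurs in $(L^x)^2$ for $k-|e\cup e'|$ letters $x$. Since $D_e^2=2D_e$, it follows that
\[ \sum_x(L^x)^2=(k-3)L^2+2L-\sum_{e\cap e'=\emptyset}D_eD_{e'} . \]
Moves between disjoint pairs of pegs commute, so every term in the last sum is nonnegative. Finally, $\sum_x(L^x-pL)^2=\sum_x(L^x)^2-(q^2/k)L^2$, and $k-3-q^2/k=(k-4)/k$.
\end{proof}

\begin{proposition}\label{p:decimation}
For $1\le j\le k^n$ we have $t_{n+1,j}\ge R^{-1}(t_{n,j})$.
\end{proposition}

\begin{proof}
The case $j=1$ is trivial. Let $j\ge2$ and $s=t_{n,j}$, so that $0<s\le d+k-1$. The equation $R(t)=s$ reads
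\[ qt^2-\bigl(kq+2+(q-1)s\bigr)t+q^2s=0 . \]
The left side is positive at $t=0$. At $t=k$ it equals $-2k-(k-4)s$, which is negative (for $k=3$, because $s\le5$). So there is a unique root $t$ in $(0,k)$. Using $k(q-1)-(k-4)=q^2$, we can rewrite the equation as
\begin{equation}\label{e:root}
 \Bigl(q+\frac2{k-t}\Bigr)\frac1s+\frac{k-4}{k(k-t)}=\frac{q^2}{kt}.
\end{equation}

For a function $\phi$ on $X^{n+1}$, put $\phi_x(u)=\phi(xu)$, $g=\frac1k\sum_x\phi_x$ and $r_x=\phi_x-g$. The operator $L_1$ is $k$ times the projection onto the functions of mean zero. Hence~\eqref{e:Lblock}, with $m=1$, gives
\[ k\bigl(\cE(\phi)-t\|\phi\|^2\bigr)=(k-t)\sum_x\|r_x\|^2+\sum_x\langle\phi_x,L^x\phi_x\rangle-kt\|g\|^2 . \]
Let $h$ be any function on $X^n$. Since $L^x\ge0$, we have $\langle\phi_x,L^x\phi_x\rangle\ge2\langle\phi_x,L^xh\rangle-\langle h,L^xh\rangle$. Summing over $x$ and using $\sum_xr_x=0$, we get
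\[ \sum_x\langle\phi_x,L^x\phi_x\rangle\ge2q\langle g,Lh\rangle-q\langle h,Lh\rangle+2\sum_x\langle r_x,(L^x-pL)h\rangle . \]
Now apply the inequality $(k-t)\|r\|^2+2\langle r,y\rangle\ge-\|y\|^2/(k-t)$ for each $x$, and then Lemma~\ref{l:squares}. The result is
\begin{multline*}
 k\bigl(\cE(\phi)-t\|\phi\|^2\bigr)\ge2q\langle g,Lh\rangle-\Bigl(q+\frac2{k-t}\Bigr)\langle h,Lh\rangle\\
 -\frac{k-4}{k(k-t)}\|Lh\|^2-kt\|g\|^2 .
\end{multline*}

Suppose that $g$ is orthogonal to the first $j-1$ vectors of an ordered eigenbasis of $L_n$. Then $g$ has mean zero and $\langle g,L^{-1}g\rangle\le\|g\|^2/s$. Choose $h=(kt/q)L^{-1}g$. By~\eqref{e:root}, the right side above is at least $(2kt-kt-kt)\|g\|^2=0$. Thus $\cE(\phi)\ge t\|\phi\|^2$ on a subspace of codimension $j-1$, and the min-max principle finishes the proof.
\end{proof}

We next improve~\eqref{e:lift} by smoothing the function $\one\otimes g$ near the faces.

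\begin{lemma}\label{l:gain}
Let $l=k^2$. For every $n\ge1$ we have $\gamma_{2l+n}\le\frac34p^{2l}\gamma_n$.
\end{lemma}

\begin{proof}
Let $G_e$ be the set of words in $F_e^l$ in which every letter outside $e$ occurs at least twice. The proportion of $F_e^l$ that lies outside $G_e$ is at most
\[ q(1+l/q)(1-1/q)^{l-1}\le(q+k^2)\exp(-k-2)<1/10 . \]
So $G=|G_e|\ge\frac9{10}q^l$.

Let $\tau_e(v)$ be the length of the longest suffix of $v$ with no letter in $e$. Suppose that $e'\ne e$ and that $v$ is uniformly distributed in $F_{e'}^m$, for some $m\ge0$. Each letter of $v$ then belongs to $e$ with probability at least $1/q$. Hence $1+\tau_e(v)$ is dominated by a geometric variable with parameter $1/q$, and
\begin{equation}\label{e:geom}
 \text{the mean of }(1+\tau_e)^2\text{ over }F_{e'}^m\text{ is at most }2q^2 .
\end{equation}

Define $h_e$ on $X^{2l}$ by
\[ h_e(vw)=\frac{\tau_e(v)}{7l}\,\one_{G_e}(w),\qquad v,w\in X^l . \]
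This function equals $1/7$ at $Gq^l$ points of $F_e^{2l}$. It vanishes on the rest of that face and on all other faces. For $e\ne e'$, words in $G_e$ and $G_{e'}$ differ in at least two positions. So the supports of $h_e$ and $h_{e'}$ are disjoint and not adjacent.

There are two kinds of edges along which $h_e$ changes. An edge of the first kind has $w\in G_e$ and replaces the last letter of $v$ that belongs to $e$ by a letter outside $e$. There are $G$ choices for $w$, $l$ for the position, and $2q$ for the pair $e'$ that labels the edge. There are $q^{l-1}$ choices for the other letters of $v$, since those on the left avoid $e'$ and those on the right avoid $e$. The change in $\tau_e$ is $1+\tau_e(v')$, where $v'$ is the part of $v$ on the left.

An edge of the second kind changes a letter of $w$. It has a label $e'\ne e$, its prefix $v$ lies in $F_{e'}^l$, and one of its ends has $w\in G_e$. Applying~\eqref{e:geom} to both kinds, and using $2d\le l$ and $q^2\le l$, we find
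\[ k^{2l}\cE(h_e)\le\frac{2q^2}{49l^2}\bigl(2l\,Gq^l+d\,Gq^l\bigr)\le\frac5{49}Gq^l . \]

Let $g$ be an eigenfunction of $L_n$ for $\gamma_n$, and put
\[ \phi=\one\otimes g-\sum_eh_e\otimes D_eg . \]
By the property of the supports and the identity $\sum_e\|D_eg\|^2=2\cE(g)$, the first term of~\eqref{e:Lblock} contributes at most $\frac{10}{49}Gq^lk^{-2l}\cE(g)$ to $\cE(\phi)$. For $y\in F_e^{2l}$ we have $\phi(y\,\cdot)=g-h_e(y)D_eg$, and the quadratic form of $D_e$ at this function is $(1-2h_e(y))^2\langle g,D_eg\rangle$. So the other terms of~\eqref{e:Lblock} contribute $(q^{2l}-\frac{24}{49}Gq^l)k^{-2l}\cE(g)$. Altogether,
\[ \cE(\phi)\le\Bigl(q^{2l}-\frac27Gq^l\Bigr)k^{-2l}\cE(g)\le\frac{26}{35}\,p^{2l}\gamma_n\|g\|^2 . \]

All the $h_e$ have the same mean $\bar h\le p^l/7$, and $E_{2l}\phi=(1-\bar h\gamma_n)\,\one\otimes g$. Here $\bar h\gamma_n\le k\exp(-2k)/7<1/500$. Thus $\E\phi=0$ and $\|\phi\|\ge\frac{499}{500}\|g\|$. The claim follows because $\frac{26}{35}(\frac{500}{499})^2<\frac34$.
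\end{proof}

Put $\beta=(3/4)^{1/(2k^2)}<1$. Lemma~\ref{l:gain} and~\eqref{e:lift} give
\begin{equation}\label{e:decay}
 \gamma_m\le\tfrac43(\beta p)^{m-r}\gamma_r\qquad(1\le r\le m).
\end{equation}

\begin{proposition}\label{p:super}
There is $c>0$ such that $\gamma_{m+n}\ge c\gamma_m\gamma_n$ for all $m,n\ge1$.
\end{proposition}

\begin{proof}
We first compare the mean of a function $\psi$ on $X^m$ with its mean over a face. For $0\le r\le m$, let $T_r=X^rF_e^{m-r}$, and let $A_r$ be the mean of $\psi$ over $T_r$. The difference $A_{r-1}-A_r$ is the mean of $\psi-E_r\psi$ over $T_{r-1}$, a set of measure $p^{m-r+1}$. By the Cauchy--Schwarz inequality, \eqref{e:poincare} and~\eqref{e:decay},
\[ (A_{r-1}-A_r)^2\le p^{-(m-r+1)}\frac{\cE(\psi)}{\gamma_r}\le\frac4{3p}\,\beta^{m-r}\frac{\cE(\psi)}{\gamma_m}. \]
Taking square roots and summing over $r$ gives
\begin{equation}\label{e:trace}
 (A_0-A_m)^2\le C\cE(\psi)/\gamma_m .
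\end{equation}

Now let $\phi$ be a function on $X^{m+n}$ with mean zero. For $u\in X^n$, let $g(u)$ and $g_e(u)$ be the means of $\phi(\cdot\,u)$ over $X^m$ and over $F_e^m$. Averaging~\eqref{e:trace} over $u$ gives $\|g-g_e\|^2\le C\cE(\phi)/\gamma_m$. By convexity,
\[ \langle g_e,D_eg_e\rangle\le p^{-m}\langle\phi,(P_e\otimes D_e)\phi\rangle\le\frac{k}{p\gamma_m}\cE(\phi). \]
Since $\|D_e\|\le2$, it follows that
\[ \cE(g)\le\sum_e\bigl(2\langle g_e,D_eg_e\rangle+4\|g-g_e\|^2\bigr)\le C'\cE(\phi)/\gamma_m . \]
Finally, $g$ has mean zero and $\gamma_n\le k$, so
\[ \|\phi\|^2=\|\phi-E_m\phi\|^2+\|g\|^2\le\frac{\cE(\phi)}{\gamma_m}+\frac{\cE(g)}{\gamma_n}\le\frac{k+C'}{\gamma_m\gamma_n}\,\cE(\phi). \qedhere \]
\end{proof}

To bound $\nu$ from below near $d$, we need a function of small energy that vanishes on all faces at once.

\begin{lemma}\label{l:bump}
There are constants $r$, $b$ and $C$ such that, for every $n>r$, some nonzero function $\Psi$ on $X^{n+b}$ vanishes on all faces and satisfies $\cE(\Psi)\le C\gamma_n\|\Psi\|^2$.
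\end{lemma}

\begin{proof}
Fix $r$ with $p^r\le1/16$. Let $m>r$ and let $e$ be a pair. We claim that $L_m$ has a unit eigenfunction $\phi$ for $\gamma_m$ that changes sign under the transposition of the letters of $e$.

Otherwise this transposition acts trivially on the eigenspace, and by conjugation so does all of $\Sym(X)$. An invariant eigenfunction satisfies $\phi(wi)=\phi(wj)$ for $w\in F_{\{i,j\}}^{m-1}$. By~\eqref{e:Lblock}, its nonzero restrictions to the blocks $X^{m-1}x$ are then eigenfunctions of $L_{m-1}$ for $\gamma_m$. This is impossible, because $0<\gamma_m<\gamma_{m-1}$. The claim follows, and $\phi$ vanishes on $F_e^m$.

By~\eqref{e:poincare} and~\eqref{e:lift}, $\|\phi-E_{m-r}\phi\|\le1/4$. The function $E_{m-r}\phi$ depends on only $r$ letters and has norm at most $1$, so it is bounded by $K=k^{r/2}$. Put $\psi=\min(|\phi|/K,1)$. Then $0\le|\phi|-K\psi\le|\phi-E_{m-r}\phi|$, so $\|K\psi\|\ge3/4$. Thus $\psi$ takes values in $[0,1]$, vanishes on $F_e^m$, and satisfies
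\[ \cE(\psi)\le\gamma_m,\qquad \E\psi\ge\|\psi\|^2\ge\alpha:=\tfrac12k^{-r}. \]

Choose $s$ with $dp^{s/2}\le\alpha^d/2$, and put $b=(d-1)s$. List the pairs as $e_1,\dots,e_d$. Let $\psi_i$ be the function just constructed for $e_i$ at level $n_i=n+(i-1)s$. Regard it as a function on $X^{n+b}$ that depends on the first $n_i$ letters; this does not change its energy. Put $\Psi_i=\psi_1\cdots\psi_i$ and $\Psi=\Psi_d$. Then $\Psi$ vanishes on all faces. Since the factors take values in $[0,1]$,
\[ \cE(\Psi)^{1/2}\le\sum_i\cE(\psi_i)^{1/2}\le d\gamma_n^{1/2}. \]

For $i\ge2$, the functions $\Psi_{i-1}$ and $E_{n_{i-1}}\psi_i$ depend on disjoint sets of positions. Also $\|\psi_i-E_{n_{i-1}}\psi_i\|\le p^{s/2}$, by~\eqref{e:poincare} and~\eqref{e:lift}. Hence $\E\Psi_i\ge\alpha\,\E\Psi_{i-1}-p^{s/2}$. It follows that $\|\Psi\|\ge\E\Psi\ge\alpha^d/2$, and we may take $C=4d^2\alpha^{-2d}$.
\end{proof}

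\begin{proof}[Proof of Theorem~\ref{t:top}]
(a) This is Proposition~\ref{p:decimation} together with~\eqref{e:lift}.

(b) By Proposition~\ref{p:super}, the sequence $c\gamma_n$ is supermultiplicative. So $\gamma_n^{1/n}$ converges, by Fekete's lemma. From~\eqref{e:decay} we get
\[ \rho_k\ge\frac1{\beta p}\ge\frac kq\Bigl(1+\frac{\log(4/3)}{2k^2}\Bigr)\ge\frac kq\Bigl(1+\frac1{7k^2}\Bigr). \]
On the other hand, $\gamma_{n+1}\ge R^{-1}(\gamma_n)$ and $\gamma_n\to0$. Hence $\rho_k\le R'(0)=(kq+2)/q^2$, which is the stated upper bound.

(c) By~\eqref{e:Lblock}, $L_{n+m}\ge L_n\otimes1$. So $L_{n+m}$ has at most $k^m$ eigenvalues smaller than $\gamma_n$. Letting $m\to\infty$ and using Theorem~\ref{t:main}(a) gives the upper bound.

Let $n>r$ and let $\Psi$ be as in Lemma~\ref{l:bump}. For every function $g$ on $X^m$ we have $\cE(\Psi\otimes g)=\cE(\Psi)\|g\|^2$. So $L_{n+b+m}$ has at least $k^m$ eigenvalues that do not exceed $C\gamma_n$. Therefore
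\[ \nu([d-C\gamma_n,d])\ge k^{-n-b}. \]
Fix $r'\ge r$ with $Cp^{r'}<1$. For $n\ge1$ we have $C\gamma_{n+r'}<\gamma_n$, and the last inequality at level $n+r'$ gives the lower bound.

Finally, if $\gamma_{n+1}<\epsilon\le\gamma_n$, then $\nu((d-\epsilon,d])$ lies between $ck^{-n-1}$ and $k^{-n}$. The formula for the limit now follows from (b).
\end{proof}

\section{Further comments}\label{s:comments}

Theorem~\ref{t:main} describes $\Sigma$ through the matrices $B_n$, and its part (b) determines the weight of any atom from level $n$ with an error of at most $dp^n/2$. For $k\ge4$ this is less explicit than the backward orbits in~\cite{GS08}. In particular, we do not know whether $\overline\Sigma$ has gaps, or whether it contains an interval.

The hypothesis of Theorem~\ref{t:main}(d) is exactly what our eigenfunctions require. If it fails, some vertex of $\Gamma_\xi$ contains at most $k-2$ distinct letters, and all copies of alternating eigenfunctions vanish at that vertex. This happens for $\xi=000\dots$. Part (c) still applies to such graphs. Proposition~\ref{p:contract} also shows that, if a vertex begins with a concatenation of $r$ full words, then its spectral measure gives $\Sigma$ mass at least $1-(1-1/k!)^r$. We have not been able to decide whether these exceptional graphs have a continuous spectral component when $k\ge4$. Some care is needed even for three pegs, where Quint~\cite{Qui} found a singular continuous component on the graph obtained by joining two copies of $\Gamma_{000\dots}$ at their corners.

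The rate of decay of the spectral gap and its relation to the KNS measure were singled out in~\cite{GS06}. Theorem~\ref{t:top} gives the relation up to constants and confines the rate to a short interval. The exact value of $\rho_k$ remains unknown for $k\ge4$. Proposition~\ref{p:super} implies that $\gamma_n\le C\rho_k^{-n}$, but we have not proved a matching lower bound $\gamma_n\ge c\rho_k^{-n}$.

\end{document}
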